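\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ind}{\mathbf{1}}

\title{Martin boundary of long-range random walks on discrete groups of hyperbolic isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the positive harmonic functions of random walks with jump probabilities comparable to $e^{-a|x|}\ell(|x|)$, where $\ell$ is nonincreasing and doubling, on hyperbolic groups and other discrete groups of hyperbolic isometries. Although Ancona's inequality may fail, the minimal Martin boundary embeds in the limit set. For asymptotically regular tails the Martin boundary is the limit set if $\sum\sqrt{\ell(n)}=\infty$, and this condition is sharp.
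\end{abstract}

\begin{center}{\bf R\'esum\'e}\end{center}
Pour une classe de marches al\'eatoires \`a longue port\'ee en courbure n\'egative, la fronti\`ere de Martin minimale s'injecte dans l'ensemble limite. Nous donnons une condition optimale pour que la fronti\`ere de Martin co\"{\i}ncide avec cet ensemble.

\section{Introduction}

Ancona \cite{A} proved that the Martin boundary of a finitely supported random walk on a non-elementary hyperbolic group is the Gromov boundary. His argument rests on the inequality $G(x,y)\le cG(x,z)G(z,y)$ for the Green function, where $z$ lies on a geodesic from $x$ to $y$. Extensions to finitely supported walks on relatively hyperbolic groups are given in \cite{GGPY} and \cite{DGGP}. For walks with long jumps the bounded harmonic functions are well understood \cite{K}, but much less is known about the positive ones.

Gou\"ezel \cite{G} extended Ancona's theorem to measures with superexponential tails. He also constructed lacunary measures with exponential tails for which both the inequality and the theorem fail. This leaves open the description of the Martin boundary when the tails are exponential or heavier but regular, for example when $\mu(x)$ is comparable to $e^{-a|x|}(1+|x|)^{-\beta}$. The results we know of in this range depend on a special structure: isotropic walks on trees \cite{CS}, and discretizations of diffusions \cite{BP}, \cite{BNP}.

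We solve this problem for all $\beta\ge0$ and for more general prefactors. The walk need not be symmetric and the action need not be cocompact. Each limit point carries at most one minimal harmonic function. For $\beta\le2$ a series test decides whether it carries one. If in addition the ratios of jump probabilities converge at infinity, the Martin boundary is the limit set. Both assertions fail for every $\beta>2$, already on a free group, for a symmetric measure which is radial off the generators and has an exponential moment of any prescribed order.

In place of Ancona's inequality we decompose a trajectory at a jump passing near a given point, as in the Ikeda--Watanabe formula \cite{IW}, and control the remainder by a Carleson estimate. These tools are familiar from the boundary theory of the fractional Laplacian \cite{B}, and our series test is modelled on the accessibility criterion of \cite{BKK}. Uniqueness is proved by exchanging the endpoints of two jumps, a device which goes back to \cite{KM}, combined with an upcrossing bound.

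\section{Preliminaries}

Let $(X,d)$ be a proper geodesic space, and put $(x|y)_q=\frac12(d(x,q)+d(q,y)-d(x,y))$. We assume that $X$ is hyperbolic: for some $\delta\ge1$ we always have $(x|z)_q\ge\min\{(x|y)_q,(y|z)_q\}-\delta$. By induction,
\begin{equation}\label{chain}
(w_0|w_t)_q\ge\min_{i<t}\,(w_i|w_{i+1})_q-n\delta,\qquad 1\le t\le2^n.
\end{equation}
Let $\Gamma$ be a group acting properly by isometries on $X$, whose limit set $\Lambda\subset\partial X$ has more than two points. Such a group is countable and nonamenable. We fix $o\in X$, write $x$ for $xo$ in geometric expressions, and put $|x|=d(e,x)$.

Let $a>0$ and let $\ell:[0,\infty)\to(0,1]$ be nonincreasing, with $\ell(0)=1$ and $\inf_t\ell(2t)/\ell(t)>0$. Set $f(t)=e^{-at}\ell(t)$. Throughout, $\mu$ is a probability measure on $\Gamma$ such that
\begin{equation}\label{A1}
\mu(x)\asymp f(|x|),\qquad x\in\Gamma,
\end{equation}
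and we suppose that
\begin{equation}\label{A2}
\sup_{q\in X}\sum_{x\in\Gamma}e^{-2a'd(q,x)}<\infty\qquad\text{for some }a'\in(0,a).
\end{equation}

\begin{rem*}
By (\ref{A1}), $a$ is at least the critical exponent $v$ of the series $\sum e^{-t|x|}$. Condition (\ref{A2}) is automatic if $a>v$. Indeed, take $a'\in(v,a)$ and note that $d(x_0,x)\le2d(q,x)$ if $x_0\in\Gamma$ is nearest to $q$. It is also automatic for cocompact actions, with any $a'\in(a/2,a)$. So it is no restriction for a hyperbolic group with a word metric.
\end{rem*}

The letter $c$ stands for positive constants which depend only on the above data and may vary from line to line. The sign $\asymp$ means comparability up to such constants. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2=L^2(\Gamma)$. The assumptions on $\ell$ give, for $r,t\ge0$,
\begin{equation}\label{f}
f(r+t)\le e^{-ar}f(t),\quad f(r)f(t)\le cf(r+t),\quad f(t)\le ce^{2ar}f(r+t).
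\end{equation}

Let $P$ be the operator with kernel $p(x,y)=\mu(x^{-1}y)$. Kesten's criterion \cite[Section 12]{W}, applied to $P^*P$, gives $\rho:=\|P\|<1$. Hence $G=\sum_{n\ge0}P^n$ is bounded on $L^2$. A function $u\ge0$ is {\it superharmonic} if $Pu\le u$ and {\it harmonic} if $Pu=u$. The only harmonic function in $L^2$ is zero. A superharmonic function has the Riesz decomposition $u=h+G(u-Pu)$, where $h\ge0$ is harmonic. The function
\[
g(z)=G(e,z)
\]
is the Green function with pole $e$ of the reflected measure $\mu(x^{-1})$, which also satisfies (\ref{A1}).

Put $K(x,y)=G(x,y)/G(e,y)$. The {\it Martin boundary} $\M$ consists of the pointwise limits of $K(\cdot,y_n)$ with $|y_n|\to\infty$. Those obtained with $y_n\to\xi\in\Lambda$ form a nonempty set $\M_\xi$. A positive harmonic function is {\it minimal} if it dominates no harmonic function other than its multiples. We use the Poisson--Martin theorem \cite[Section 24]{W}: the minimal harmonic functions with $h(e)=1$ form a Borel subset of $\M$, and every harmonic function is the integral of a unique finite measure on this subset.

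For $\xi\in\Lambda$ fix a geodesic ray $(\xi_t)_{t\ge0}$ from $e$ to $\xi$. For $z\in\Gamma$ let $\pi(z)$ be an integer $n\ge0$ minimizing $d(z,\xi_n)$, and let $D(z)$ be the minimum. The standard properties of projections \cite[Section 2]{MT} provide $\kappa=\kappa(\delta)\ge1$ such that
\begin{align}
d(z,\xi_t)&\ge D(z)+|\pi(z)-t|-\kappa,\label{P1}\\
d(z,w)&\ge D(z)+|\pi(z)-\pi(w)|+D(w)-\kappa\quad\text{if }|\pi(z)-\pi(w)|\ge\kappa.\label{P2}
\end{align}
The opposite inequalities, without $\kappa$, follow from the triangle inequality. Consequently,
\begin{equation}\label{P3}
(z|w)_{\xi_k}\le(\pi(z)-k)_++\kappa\qquad\text{if }\pi(w)\ge\max\{k,\pi(z)+\kappa\}.
\end{equation}
Moreover, $y\to\xi$ if and only if $\pi(y)\to\infty$. The Busemann function satisfies
\[
b_\xi(z):=\lim_{t\to\infty}(d(z,\xi_t)-t)=D(z)-\pi(z)+O(\kappa)=|z|-2\pi(z)+O(\kappa).
\]

For $q\in X$ and $u\ge0$ define
\[
E_q(z)=e^{-ad(q,z)},\quad T_q(z,w)=f(d(z,q)+d(q,w)),\quad \hat u(q)=\sum_wf(d(q,w))u(w).
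\]
By (\ref{A2}), $\|E_q\|\le c$. By (\ref{f}),
\begin{equation}\label{T}
c^{-1}T_q(z,w)\le p(z,w)\le ce^{4a(z|w)_q}\,T_q(z,w).
\end{equation}
Also by (\ref{f}), if $u$ is superharmonic or $u=g$, then
\begin{equation}\label{har}
\hat u(q)\le ce^{2ad(q,x)}u(x),\qquad x\in\Gamma.
\end{equation}
We shall need the following Carleson estimate.

\begin{lem}\label{carl}
Let $q\in X$, $y\in\Gamma$, $u=G(\cdot,y)$ and $H_r=\{w:(w|y)_q\le r\}$. Then $\|u\ind_{H_r}\|\le ce^{4ar}\hat u(q)$ for all $r\ge0$.
\end{lem}

\begin{proof}
Fix $m=2^n$ with $\rho^me^{4a\delta}\le1/2$. Write $P=P_1+P_2$, where $P_1$ retains the entries with $(z|w)_q\le r+(n+1)\delta$. By (\ref{T}) and (\ref{f}) we have $P_1u\le ce^{4ar}\hat u(q)E_q$. Since $u=Pu+\ind_{\{y\}}$,
\[
u=\sum_{t<m}P_2^t(P_1u+\ind_{\{y\}})+P_2^mu.
\]
Suppose that $z\in H_r$, $1\le t\le m$ and $P_2^t(z,w)>0$. Then $(z|w)_q>r+\delta$ by (\ref{chain}), so $w\in H_{r+\delta}$ by hyperbolicity. In particular, the term $\ind_{\{y\}}$ contributes on $H_r$ only if $d(q,y)\le r+\delta$. In that case $1\le u(y)\le ce^{2ar}\hat u(q)$. As $\|P_2\|\le\rho$, we obtain
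\[
\|u\ind_{H_r}\|\le ce^{4ar}\hat u(q)+\rho^m\|u\ind_{H_{r+\delta}}\|.
\]
The number $S=\sup_{r\ge0}e^{-4ar}\|u\ind_{H_r}\|$ is finite because $u\in L^2$, and we have shown that $S\le c\hat u(q)+S/2$.
\end{proof}

We note two consequences. If $\pi(z)\ge k$, then $(z|e)_{\xi_k}\le\kappa$ by (\ref{P1}). The lemma for the reflected measure therefore gives
\begin{equation}\label{Cg}
\|g\ind_{\{\pi\ge k\}}\|\le c\hat g(\xi_k).
\end{equation}
If $F_1,F_2$ are disjoint closed subsets of $X\cup\partial X$, then $(w|y)_e$ is bounded for $w\in F_1\cap\Gamma$ and $y\in F_2\cap\Gamma$. Taking $q=e$ and using (\ref{har}), we get
\begin{equation}\label{far}
\sup_{y\in F_2\cap\Gamma}\|K(\cdot,y)\ind_{F_1}\|<\infty.
\end{equation}

\section{Martin boundary}

For $\xi\in\Lambda$ put
\[
I(\xi)=\sum_{x\in\Gamma}G(e,x)e^{-ab_\xi(x)}.
\]
We call $\mu$ {\it asymptotically regular} if $r_\xi(x)=\lim_{y\to\xi}\mu(x^{-1}y)/\mu(y)$ exists for all $x\in\Gamma$ and $\xi\in\Lambda$. For example, this holds if $X$ is a tree or another CAT$(-1)$ space and $\mu(x)e^{a|x|}|x|^\beta$ has a positive limit as $|x|\to\infty$.

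\begin{thm}\label{main}
Assume (\ref{A1}) and (\ref{A2}).
\begin{itemize}
\item[(a)] The identity of $\Gamma$ extends to a continuous map $\Theta:\Gamma\cup\M\to\Gamma\cup\Lambda$ with $\Theta^{-1}(\xi)=\M_\xi$. Each $\M_\xi$ contains at most one harmonic function $h_\xi$, and this function is minimal. Thus every positive harmonic function equals $\int h_\xi\,d\omega(\xi)$ for a unique finite measure $\omega$ on the set of those $\xi$ for which $h_\xi$ exists.
\item[(b)] If $I(\xi)=\infty$, then $\M_\xi=\{h_\xi\}$.
\item[(c)] Let $\sum_n\sqrt{\ell(n)}=\infty$. Then $h_\xi$ exists if and only if $I(\xi)=\infty$. If in addition $\mu$ is asymptotically regular, then $\Theta$ is a homeomorphism.
\end{itemize}
\end{thm}

The condition on $\ell$ in (c) cannot be relaxed.

\begin{thm}\label{sharp}
Let $\Gamma$ be the free group of rank $3$ acting on its Cayley tree. Let $a\ge\log5$ and $\sum_n\sqrt{\ell(n)}<\infty$. There are a symmetric measure $\mu$ satisfying (\ref{A1}), proportional to $f(|x|)$ for $|x|\ge2$, and a point $\xi$ with $I(\xi)<\infty$, such that $\M_\xi$ contains both a harmonic and a nonharmonic function.
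\end{thm}

This measure is asymptotically regular whenever $\ell(n+1)/\ell(n)\to1$.

Five lemmas precede the proofs. In all of them $\xi\in\Lambda$ is fixed. The first describes how a limit of Martin kernels can fail to be harmonic.

\begin{lem}\label{charge}
Let $u=\lim K(\cdot,y_n)$, where $y_n\to\xi$, and let $\nu=u-Pu$. Then
\begin{equation}\label{nu}
\nu(x)=\lim_{k\to\infty}\lim_{n\to\infty}\sum_{\pi(w)>k}p(x,w)K(w,y_n),
\end{equation}
and $\nu(x)\asymp\nu(e)e^{-ab_\xi(x)}$. If $\mu$ is asymptotically regular, then $\nu=\nu(e)r_\xi$. If $u$ is harmonic, then
\begin{equation}\label{Cu}
\|u\ind_{\{\pi\le k+2\kappa\}}\|\le c\hat u(\xi_k),\qquad k\ge0.
\end{equation}
\end{lem}

\begin{proof}
Write $u_n=K(\cdot,y_n)$. By (\ref{P3}), Lemma \ref{carl} and (\ref{har}), for fixed $k$ and large $n$,
\begin{equation}\label{Cn}
\|u_n\ind_{\{\pi\le k+2\kappa\}}\|\le c\hat u_n(\xi_k)\le ce^{2ak}.
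\end{equation}
Hence $u_n\ind_{\{\pi\le k\}}\to u\ind_{\{\pi\le k\}}$ weakly in $L^2$. Since $p(x,\cdot)\in L^2$ and $u_n(x)=Pu_n(x)$ for large $n$, we obtain (\ref{nu}).

Let $k$ be large in terms of $x$, and let $\pi(w)>k$. By (\ref{P1}) and (\ref{P2}), $d(x,w)-|w|=b_\xi(x)+O(\kappa)$. Also $1/2\le d(x,w)/|w|\le2$. Thus $p(x,w)\asymp e^{-ab_\xi(x)}p(e,w)$. In the asymptotically regular case, $p(x,w)/p(e,w)\to r_\xi(x)$ as $\pi(w)\to\infty$. Both descriptions of $\nu$ now follow from (\ref{nu}).

Finally, suppose that $\nu(e)=0$. As $f(d(\xi_k,w))\le ce^{2ak}p(e,w)$, the weak convergence and (\ref{nu}) give $\hat u_n(\xi_k)\to\hat u(\xi_k)$. So (\ref{Cu}) follows from (\ref{Cn}) by Fatou's lemma.
\end{proof}

The next two lemmas estimate, from above and below, the expected number of jumps of a conditioned walk which pass near a given point.

\begin{lem}\label{up}
If $u$ is superharmonic and $q\in X$, then $GT_qu\le cu$. In particular, $\hat g(q)\hat u(q)\le cu(e)$.
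\end{lem}

\begin{proof}
By (\ref{f}),
\[
T_qGT_q(z,w)\le f(d(z,q))\,\langle E_q,GE_q\rangle\,f(d(q,w))\le cT_q(z,w).
\]
Choose a constant $c_1>0$ such that $T=c_1T_q\le P$, and let $G'=\sum_n(P-T)^n$. Iterating $u\ge Tu+(P-T)u$ gives $G'Tu\le u$. Since $G=G'+G'TG$,
\[
GTu=G'Tu+G'(TGT)u\le cG'Tu\le cu.
\]
The second assertion holds because $f(d(z,q))f(d(q,w))\le cT_q(z,w)$.
\end{proof}

\begin{lem}\label{low}
There is a constant $s\ge2\kappa$ such that, with $\J_k=\{(z,w):(z|w)_{\xi_k}\le s\}$, every harmonic $u\in\M_\xi$ satisfies
\[
\Phi_k(u):=\sum_{(z,w)\in\J_k}g(z)p(z,w)u(w)\ge\frac12,\qquad k=0,1,\dots
\]
\end{lem}

\begin{proof}
Let $m=2^n$ and $s=2\kappa+n\delta$, with $n$ to be chosen. Write $P=P_1+P_2$, where $P_1$ retains the entries in $\J_k$. The functions $P_2^tu$ decrease to a function $v=P_2v$, and $u\le GP_1u+v$. As $GP_1u(e)=\Phi_k(u)$ and $u(e)=1$, it suffices to show that $v(e)\le1/2$.

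Let $W=\{\pi\le k\}$ and $Q=\ind_WP_2\ind_W$. By (\ref{Cu}) we have $v\ind_W\in L^2$, so $Q^tv\to0$. Decomposing at the first exit from $W$, we get
\[
v(e)=\sum_{z\notin W}F(z)v(z),\qquad F(z)=\sum_{t\ge0}(Q^tP_2)(e,z)\le g(z).
\]
Let $z\notin W$ and $F(z)>0$. Then $\pi(z)<k+\kappa$, since otherwise every jump from $W$ to $z$ would belong to $\J_k$ by (\ref{P3}). If moreover $P_2^m(z,w)>0$, then $(z|w)_{\xi_k}>2\kappa$ by (\ref{chain}), and (\ref{P3}) forces $\pi(w)<k+2\kappa$. Now use $v=P_2^mv$ and $v\le u$, followed by (\ref{Cg}), (\ref{Cu}) and Lemma \ref{up}:
\[
v(e)\le\rho^m\|g\ind_{\{\pi>k\}}\|\,\|u\ind_{\{\pi\le k+2\kappa\}}\|\le c\rho^m\hat g(\xi_k)\hat u(\xi_k)\le c\rho^m.
\]
Here $c$ does not depend on $n$, so a large $n$ will do.
\end{proof}

From now on $s$ is fixed. Let $t_j$ be the distance from $\xi_j$ to $\Gamma$. Given $C_0\ge1$, we call $z$ {\it remote} if $D(z)>C_0(1+t_{\pi(z)})$.

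\begin{lem}\label{remote}
The constant $C_0$ can be chosen so that, for every harmonic $u\in\M_\xi$ and every $k$, the pairs with a remote endpoint contribute at most $1/8$ to $\Phi_k(u)$.
\end{lem}

\begin{proof}
Let $T=T_{\xi_k}$ and $A=(a-a')C_0$, and choose $y_j\in\Gamma$ with $d(\xi_j,y_j)=t_j$. If $\pi(w)=j$, then (\ref{P1}) and (\ref{f}) give
\[
T(z,w)\le ce^{-aD(w)}f(d(z,\xi_k)+|j-k|)\le ce^{-aD(w)}e^{2at_j}T(z,y_j).
\]
By the Cauchy--Schwarz inequality, (\ref{A2}), (\ref{Cu}) and (\ref{har}),
\[
\sum_{\substack{\pi(w)=j\\ w\text{ remote}}}e^{-aD(w)}u(w)\le ce^{-A(1+t_j)}\hat u(\xi_j)\le ce^{-A(1+t_j)}e^{2at_j}u(y_j).
\]
Take $A\ge4a+1$. By (\ref{P1}), $\sum_je^{-d(\xi_j,y)}\le c$ for each $y\in\Gamma$. Therefore
\[
\sum_{w\text{ remote}}T(z,w)u(w)\le ce^{-A}\sum_je^{-t_j}T(z,y_j)u(y_j)\le ce^{-A}Tu(z).
\]
The same computation with (\ref{Cg}) in place of (\ref{Cu}) gives
\[
\sum_{z\text{ remote}}g(z)T(z,w)\le ce^{-A}\sum_zg(z)T(z,w).
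\]
By (\ref{T}) and Lemma \ref{up}, the contribution in question is at most $ce^{-A}GTu(e)\le ce^{-A}$.
\end{proof}

We fix such a $C_0$. The last lemma tells when two jumps can exchange their endpoints at a bounded cost.

\begin{lem}\label{switch}
Let $(z,w)\in\J_k$, $j=\pi(w)$ and $(z',w')\in\J_j$. Suppose that none of $w,z',w'$ is remote. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $(z',w')\in\J_k$ and $d(z',w')>d(z,w)$;
\item[(ii)] $p(z,w)p(z',w')\le c\,p(z',w)p(z,w')$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A,B,A',B'$ be the distances from $\xi_j$ to $z,w,z',w'$, and let $\sigma=1+A+B$. By (\ref{P1}), $|k-j|+B\le d(\xi_k,w)+\kappa$. Hence
\begin{equation}\label{len}
\max\{A+B,|k-j|\}\le d(z,w)+2s+\kappa,\qquad A'+B'\le d(z',w')+2s.
\end{equation}
In particular, $|k-j|\le c\sigma$. Since $t_i\le A+|i-j|$ for all $i$, and $z',w'$ are not remote,
\[
A'\le2C_0|\pi(z')-j|+C_0\sigma,\qquad B'\le2C_0|\pi(w')-j|+C_0\sigma.
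\]

Suppose that $\min\{A',B'\}>C_1\sigma$, where $C_1$ is a sufficiently large constant. Then $d(z',w')>d(z,w)$, and both $\pi(z')$ and $\pi(w')$ are at distance greater than $|k-j|+s+\kappa$ from $j$. They lie on opposite sides of $j$, for otherwise (\ref{P1}) would give $(z'|w')_{\xi_j}>s$. Thus $k$ lies between them, and (\ref{P3}) yields (i).

Now let $\min\{A',B'\}\le C_1\sigma$. We also have $B\le C_0(1+t_j)\le C_0(1+A')$. These two bounds imply
\[
\min\{A'+B,A+B'\}\le c(1+\min\{A+B,A'+B'\}).
\]
Clearly $\max\{A'+B,A+B'\}\le2\max\{A+B,A'+B'\}$. Since $\ell$ is nonincreasing and doubling, and the exponential factors agree,
\[
f(A+B)f(A'+B')\le cf(A'+B)f(A+B').
\]
By (\ref{len}) and (\ref{T}), this gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Step 1 reduces (a) to a statement about minimal functions, which is proved in Step 2. Step 3 gives (b), and Step 4 gives (c).

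\medskip
{\sc Step 1.} By (\ref{far}), a function in $\M_\xi$ is square summable outside every neighbourhood of $\xi$. Suppose that $u\in\M_\xi\cap\M_\eta$ with $\xi\ne\eta$. Then $u\in L^2$, so $u$ is not harmonic. Lemma \ref{charge} then shows that $b_\xi-b_\eta$ is bounded on $\Gamma$. This is impossible: as $y\to\xi$, its projection on the ray to $\eta$ stays bounded, so $b_\xi(y)-b_\eta(y)\to-\infty$.

The sets $\M_\xi$ are therefore disjoint. By compactness, a sequence in $\Gamma$ converging to a point of $\M_\xi$ converges to $\xi$. Since $\Gamma$ is dense in $\Gamma\cup\M$, this yields the continuous map $\Theta$.

Next let $h\le u\in\M_\xi$ be harmonic, with representing measure $\omega$. Let $F\subset\Lambda\setminus\{\xi\}$ be compact, and let $h_F$ be the harmonic function represented by the restriction of $\omega$ to $\Theta^{-1}(F)$. Choose disjoint closed neighbourhoods $F_1$ of $\xi$ and $F_2$ of $F$. By (\ref{far}) and Minkowski's inequality, $h_F$ is square summable on $F_1$. It is square summable off $F_1$ because $h_F\le u$. Hence $h_F=0$, and so $\omega$ is carried by the minimal functions in $\M_\xi$.

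\medskip
{\sc Step 2.} We show that $\M_\xi$ contains at most one minimal function. First observe that
\begin{equation}\label{zero}
\Phi_k(\varphi)\to0\quad\text{as }k\to\infty
\end{equation}
if $0\le\varphi\in L^2$, or if $\varphi=G\nu$ is finite with $\nu\ge0$. In the first case $\Phi_k(\varphi)\le c\|g\|\langle E_{\xi_k},\varphi\rangle$, and $E_{\xi_k}\to0$ weakly. The second case follows from the first by dominated convergence, since $\Phi_k(G(\cdot,y))\le cG(e,y)$ by Lemma \ref{up}.

Suppose that $u_1\ne u_2$ are minimal functions in $\M_\xi$, and let $\varphi=\min\{u_1,u_2\}$. The harmonic part of $\varphi$ is a multiple of both $u_1$ and $u_2$, so it vanishes and $\varphi=G(\varphi-P\varphi)$. The sets $U_i=\{u_i>\varphi\}$ are disjoint. Define measures on $\Gamma\times\Gamma$ by
\[
\alpha_i(z,w)=g(z)p(z,w)(u_i-\varphi)(w),\qquad i=1,2.
\]
For $z\notin U_i$ we have $P(u_i-\varphi)(z)=(\varphi-P\varphi)(z)$. This gives the upcrossing bound
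\begin{equation}\label{cross}
\alpha_i(U_i^c\times\Gamma)\le\varphi(e)=1.
\end{equation}

Let $S_k^i$ be the set of $(z,w)\in\J_k$ with $z\in U_i$ and no remote endpoint. By Lemmas \ref{low} and \ref{remote},
\[
\alpha_i(S_k^i)\ge\tfrac38-\Phi_k(\varphi)-\alpha_i(\J_k\cap(U_i^c\times\Gamma)).
\]
Each pair belongs to only finitely many $\J_k$. So by (\ref{zero}) and (\ref{cross}) there is $k_0$ such that
\begin{equation}\label{quarter}
\alpha_i(S_k^i)\ge\tfrac14,\qquad k\ge k_0,\ i=1,2.
\end{equation}
By (\ref{Cu}) and (\ref{zero}), for large $k$ the pairs in $\J_k$ with $\pi(w)<k_0$ have $\alpha_i$-measure at most $1/16$. Fix such a $k\ge k_0$. Since $\alpha_i(\J_k)<\infty$ by Lemma \ref{up}, there are numbers $R_i$ with
\[
\alpha_i(S_k^i\cap\{d>R_i\})\le\tfrac18\le\alpha_i(S_k^i\cap\{d\ge R_i\}).
\]
Assume that $R_1\ge R_2$; in the other case we exchange the indices.

The pairs $(z,w)\in S_k^1$ with $d(z,w)\ge R_1$ and $\pi(w)\ge k_0$ have $\alpha_1$-measure at least $1/16$. For each of them apply Lemma \ref{switch} to all $(z',w')\in S^2_{\pi(w)}$. The pairs $(z',w')$ satisfying (i) lie in $S_k^2\cap\{d>R_2\}$. By (\ref{quarter}), those satisfying (ii) have $\alpha_2$-measure at least $1/8$. For these,
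\[
\alpha_1(z,w)\alpha_2(z',w')\le c\,\alpha_1(z',w)\alpha_2(z,w').
\]
Since $z'\in U_2\subset U_1^c$ and $z\in U_1\subset U_2^c$, summation gives
\[
\frac1{128}\le c\sum_{z'\notin U_1}\ \sum_{z\notin U_2}\ \sum_{w,w'}\alpha_1(z',w)\,\alpha_2(z,w')\,\ind_{\J_k}(z,w).
\]
Without the indicator the series converges, by (\ref{cross}). So the right-hand side tends to $0$ as $k\to\infty$, as does its counterpart with the indices exchanged. This is a contradiction.

\medskip
{\sc Step 3.} By Steps 1 and 2, the harmonic part of any $u\in\M_\xi$ is either zero or a multiple of the unique minimal function $h_\xi\in\M_\xi$. With the Poisson--Martin theorem, this proves (a). If $u\in\M_\xi$ is not harmonic and $\nu=u-Pu$, then Lemma \ref{charge} gives $\nu(e)>0$ and $1\ge G\nu(e)\asymp\nu(e)I(\xi)$. This proves (b).

\medskip
{\sc Step 4.} Suppose that $h=h_\xi$ exists and $I(\xi)<\infty$. We show that $\sum\sqrt{\ell(n)}<\infty$. The weights
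\[
\gamma(z)=g(z)e^{-ab_\xi(z)},\qquad\eta(w)=f(|w|)h(w)
\]
are both summable. Put $\psi_k(z,w)=g(z)T_{\xi_k}(z,w)h(w)$. By Lemmas \ref{up} and \ref{low} and by (\ref{T}),
\begin{equation}\label{flux}
0<c_1\le\sum_{z,w}\psi_k(z,w)\le c_2,\qquad k=0,1,\dots
\end{equation}
Let $\sigma=d(z,\xi_k)+d(\xi_k,w)$. Since $b_\xi$ is $1$-Lipschitz and $b_\xi(\xi_k)=-k$,
\begin{equation}\label{sig}
\sigma\ge|b_\xi(z)+k|+\bigl||w|-k\bigr|\ge b_\xi(z)+|w|.
\end{equation}
Consequently,
\begin{equation}\label{psi}
\psi_k(z,w)\le\gamma(z)\eta(w)\,\ell(\sigma)/\ell(|w|).
\end{equation}

Let $N=2^m$ and $2N\le k<3N$. If $\sigma\ge N$, then $|w|\le4\sigma$, so $\psi_k(z,w)\le c\gamma(z)\eta(w)$. For a fixed pair, $\psi_k(z,w)\to0$ as $k\to\infty$. By dominated convergence, the pairs with $\sigma\ge N$ contribute at most $c_1/2$ to (\ref{flux}) once $m$ is large.

For the remaining pairs, (\ref{sig}) shows that $-b_\xi(z)$ and $|w|$ belong to $[N,4N]$. Let $\gamma_m$ be the $\gamma$-mass of $\{z:-b_\xi(z)\in[N,4N]\}$, and let $\eta_m$ be the $\eta$-mass of $\{w:|w|\in[N,4N]\}$. Let $\gamma_{k,n}$ and $\eta_{k,n}$ be the masses of the subsets on which $-b_\xi(z)$, respectively $|w|$, is within $2^{n+1}$ of $k$. Then
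\[
\sum_k\gamma_{k,n}\le c2^n\gamma_m,\qquad\sum_k\eta_{k,n}\le c2^n\eta_m.
\]
For $0\le n\le m$ let $Y_{k,n}$ be the sum of $\psi_k$ over the remaining pairs with $2^n\le1+\sigma<2^{n+1}$. By (\ref{flux}) we have $Y_{k,n}\le c_2$. By (\ref{sig}) and (\ref{psi}) we have $Y_{k,n}\le c\gamma_{k,n}\eta_{k,n}\ell(2^n)/\ell(N)$. Take the geometric mean of these two bounds and apply the Cauchy--Schwarz inequality in $k$:
\[
\frac{c_1N}2\le\sum_{n\le m}\ \sum_{2N\le k<3N}Y_{k,n}\le c\sqrt{\frac{\gamma_m\eta_m}{\ell(N)}}\ \sum_{n\le m}2^n\sqrt{\ell(2^n)}.
\]
Denote the last sum by $Z_m$. We have proved that $Z_m-Z_{m-1}\le c\sqrt{\gamma_m\eta_m}\,Z_m$ for large $m$. The intervals $[2^m,2^{m+2}]$ have bounded overlap, so $\sum_m\sqrt{\gamma_m\eta_m}<\infty$. Hence $(Z_m)$ is bounded, and $\sum\sqrt{\ell(n)}<\infty$ by Cauchy's condensation test.

Together with (b), this proves the first assertion of (c). Now let $\sum\sqrt{\ell(n)}=\infty$, let $\mu$ be asymptotically regular, and let $I(\xi)<\infty$. Every $u\in\M_\xi$ then has zero harmonic part, so $u=Gr_\xi/Gr_\xi(e)$ by Lemma \ref{charge}. In view of (b), every fibre of $\Theta$ is a single point. A continuous bijection of compact Hausdorff spaces is a homeomorphism, so the proof is complete.
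\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
As in \cite[Section 3]{G}, we add a small long-range part to a walk of norm less than one. Denote the free generators by $\mathbf s,\mathbf t,\mathbf b$, and let $\mu_0$ be uniform on $\{\mathbf s^{\pm1},\mathbf t^{\pm1}\}$. Its convolution operator has norm $\theta=\sqrt3/2$, the spectral radius of the $4$-regular tree. Since $\sum\ell(n)<\infty$, the sum $Z=\sum_xf(|x|)$ is finite. Put
\[
\mu(x)=(1-\varepsilon Z)\mu_0(x)+\varepsilon f(|x|),\qquad0<\varepsilon Z\le1/5.
\]

{\sc Step 1.} Let $F(n)=f(|n|)$ for $n\in\mathbb Z$. As $\ell$ is summable and doubling, $F*F\le c_1F$. Let $V_j$ be the set of reduced words beginning with exactly $j$ letters $\mathbf b$. The steps of $\mu_0$ preserve each $V_j$. For $z\in V_i$, $w\in V_j$ and $i\ne j$, we have $f(d(z,w))\le E_{\mathbf b^i}(z)F(i-j)E_{\mathbf b^j}(w)$. Hence
\[
\|\ind_{V_i}P\ind_{V_j}\|\le\theta\ind_{\{i=j\}}+c_2\varepsilon F(i-j),
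\]
where $c_1,c_2$ do not depend on $\varepsilon$. Fix $\varepsilon$ with $c_1c_2\varepsilon<1-\theta$. Expanding the powers of $P$ in blocks gives
\begin{equation}\label{axis}
g(\mathbf b^n)\le\sum_{j\ge0}(1-\theta)^{-j-1}(c_2\varepsilon)^jF^{*j}(n)\le cf(n).
\end{equation}

{\sc Step 2.} Let $x$ be a vertex of a segment $[e,y]$, and let $V(x)$ be the set of vertices whose nearest point on the segment is $x$. On $V(x)$ we have $(\cdot|e)_x=(\cdot|y)_x=0$. Lemma \ref{carl}, (\ref{har}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{col}
\sum_{z\in V(x)}g(z)E_x(z)\le cg(x),\qquad\sum_{w\in V(x)}E_x(w)G(w,y)\le cG(x,y).
\end{equation}
Consider a ray with $\xi_0=e$ and $\xi_{n+1}\in\{\xi_n\mathbf s,\xi_n\mathbf b\}$, and let $k\ge1$. Every trajectory from $e$ to $\xi_n\mathbf b^k$ has a forward jump across the edge $[\xi_n,\xi_n\mathbf b]$. Summing over these jumps and using (\ref{col}) and (\ref{axis}), we get
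\begin{equation}\label{run}
\begin{split}
g(\xi_n\mathbf b^k)&\le c\sum_{i=0}^n\sum_{j=1}^kg(\xi_i)f(n+j-i)f(k-j)\\
&\le c\sum_{i=0}^ng(\xi_i)f(n+k-i).
\end{split}
\end{equation}

{\sc Step 3.} Put $\lambda=\sqrt\ell$ and $r_n=e^{an}g(\xi_n)/\lambda(n)$. Define the ray recursively: $\xi_{n+1}=\xi_n\mathbf s$ if $r_n<1$, and $\xi_{n+1}=\xi_n\mathbf b$ otherwise. Let $\xi$ be its endpoint. We claim that
\begin{equation}\label{prof}
g(\xi_n)\asymp e^{-an}\lambda(n).
\end{equation}
Since $g(y)\ge g(x)p(x,y)$, there is $c_3\ge r_0\ge1$ with $1/c_3\le r_{n+1}/r_n\le c_3$. Moreover, $e^a\mu(\mathbf s)\ge1$, so $r_{n+1}\ge r_n$ whenever $r_n<1$. Hence $r_n\ge1/c_3$ for all $n$.

For the upper bound write $\xi_N=\xi_n\mathbf b^k$ with $k\ge0$ maximal. Then $n=0$ or $r_{n-1}<1$, so $r_N\le c_3^{k+1}$. For $k\ge1$ we also split the last sum in (\ref{run}) at $i=N/2$. Doubling and $\sum\lambda(i)<\infty$ give
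\[
r_N\le\frac c{\lambda(N)}\sum_{i\le n}r_i\lambda(i)\ell(N-i)\le c\Bigl(\lambda(k)+\sum_{j\ge k}\ell(j)\Bigr)\max_{i\le n}r_i.
\]
The coefficient of the maximum is at most $1$ for all $k$ beyond some $k_0\ge1$. By induction, $r_N\le c_3^{k_0+1}$ for all $N$, and (\ref{prof}) follows.

\medskip
{\sc Step 4.} The points $y_n=\xi_n\mathbf b^n$ tend to $\xi$. By (\ref{run}) and (\ref{prof}),
\[
g(y_n)\le cf(2n)\sum_i\lambda(i)\le cp(e,y_n).
\]
Thus for $x=e$ the term $w=y_n$ in (\ref{nu}) is bounded away from zero. No limit point of $K(\cdot,y_n)$ is harmonic, and $I(\xi)<\infty$ by Theorem \ref{main}(b).

On the other hand, the strong Markov property gives $K(x,y)\le G(e,e)/g(x)$. By (\ref{col}) and (\ref{prof}), for $n>k$,
\[
\sum_{\pi(w)>k}p(e,w)K(w,\xi_n)\le c\sum_{j=k+1}^nf(j)K(\xi_j,\xi_n)\le c\sum_{j>k}\frac{f(j)}{g(\xi_j)}\le c\sum_{j>k}\lambda(j).
\]
The last sum tends to $0$ as $k\to\infty$. By Lemma \ref{charge}, every limit point of $K(\cdot,\xi_n)$ is harmonic.
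\end{proof}

\begin{rem*}
Estimate (\ref{axis}) needs only $\sum\ell(n)<\infty$. Take the same measure with $\ell(t)=(1+t)^{-\beta}$, $1<\beta\le2$. Then $g(\mathbf b^n)\asymp f(n)$, so $g(\mathbf b^{2n})/g(\mathbf b^n)^2\asymp n^\beta$ and Ancona's inequality fails. By Theorem \ref{main} the Martin boundary is nevertheless the Gromov boundary. By (\ref{nu}), the Martin kernel is not harmonic at $\mathbf b^\infty$, and hence at no point of its dense orbit.
\end{rem*}

\end{document}
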